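\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=24truemm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\hf}{\widehat h_f}

\title{A Brun--Titchmarsh inequality for points of small height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The generalized Riemann hypothesis predicts that a polynomial of large degree with few irreducible factors has few roots modulo most primes, as soon as the primes exceed a power of the degree and of the logarithmic height. We prove an unconditional bound in this direction, with a power saving, when the roots have small Weil height or small canonical height for a rational map. It holds for the primes up to $x$ whenever $x$ is at least the degree. Comparing Thue's auxiliary polynomials with the Frobenius map gives one determinant that all the primes in question divide to a high power. As an application, we obtain unconditional asymptotic formulas for the splitting of iterated preimages and of periodic points modulo primes.
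\end{abstract}
\maketitle

\section{Introduction}

An upper bound for the number of primes with a given splitting behaviour, uniform in the number field, is called a \emph{Brun--Titchmarsh inequality}. For a number field $K$, put
\[
 \theta(x;K)=\sum_{\substack{p\leq x\\ p\text{ splits completely in }K}}\log p\,.
\]
If $K/\Q$ is Galois, then $\theta(x;K)\sim x/[K:\Q]$ by Chebotarev's theorem. Under the generalized Riemann hypothesis (GRH), this is accurate once $x$ exceeds a fixed power of the logarithm of the discriminant \cite{Se}. The unconditional upper bound of Lagarias, Montgomery, and Odlyzko \cite{LMO} requires $x$ to exceed a power of the discriminant itself. Thorner and Zaman \cite{TZ} extend the range considerably when the Galois group has an abelian subgroup of small index. For the splitting field of a polynomial of degree $L$ with large Galois group, these results say nothing when $x$ is a power of $L$.

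We consider the problem of obtaining an unconditional saving in that range. It arises in arithmetic dynamics. Let $f\in\Q(z)$ have degree $d\geq2$. The equations $f^n(z)=t$ and $f^n(z)=z$ for the $n$-th iterate can have all their solutions in $\PP^1(\F_p)$ for $n$ as large as $\log p/\log d$. To sum over all $n$, one therefore needs a bound for polynomials whose degree is comparable with $x$. In Hooley's work on primitive roots \cite{H}, it is the corresponding step that requires GRH.

Small heights are known to restrict splitting at small primes. If $p$ is much smaller than $L$, then among $L$ points of $\Q_p$ many are congruent modulo $p$, and the product formula bounds their height from below. This is the principle of Gallagher's larger sieve \cite{G} and of the theorem of Bombieri and Zannier \cite{BZ}, and Baker \cite{Ba} proved the discriminant bound needed for canonical heights. For $p>L$, the points need not collide, and this argument gives nothing. We treat these large primes.

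Write $h$ for the absolute logarithmic Weil height and $\hf(\alpha)=\lim d^{-n}h(f^n(\alpha))$ for the canonical height of Call and Silverman \cite{CS}. For $f(z)=z^2$, we have $\hf=h$. For a finite set $S\subset\Qbar$ and a prime $p$, define
\[
 r_S(p)=\min_{\iota\colon\Qbar\hookrightarrow\Qbar_p}\#\{\alpha\in S:\iota(\alpha)\in\Q_p\}\,.
\]
If $S$ is the set of roots of a squarefree polynomial in $\Z[z]$, this is the number of its roots in $\Q_p$. It is then also the number of roots modulo $p$, unless $p$ divides the discriminant or the leading coefficient. If $S\subset K$ and $p$ splits completely in $K$, then $r_S(p)=\#S$.

\medskip
\begin{mainthm}
Let $f\in\Q(z)$ have degree at least two. Let $S\subset\Qbar$ have $L\geq1$ elements, put $\eta=\frac1L\sum_{\alpha\in S}\hf(\alpha)$, and let $x\geq L$.
\begin{enumerate}[(i)]
\item For every real $M$ with $0<M\leq L$,
\begin{equation}\label{eq:main}
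 \sum_{\substack{p\leq x\\ r_S(p)\geq M}}\log p
 \ll x\left(\frac{L^2\eta}{M^2}+\frac{L^2\log 2L}{M^3}\right).
\end{equation}
In particular, every number field $K$ containing $S$ satisfies
\begin{equation}\label{eq:split}
 \theta(x;K)\ll x\left(\eta+\frac{\log 2L}{L}\right).
\end{equation}
\item We have
\begin{equation}\label{eq:mean}
 \sum_{p\leq x}r_S(p)\log p\ll x\left(L\eta^{1/2}+L^{2/3}(\log 2L)^{1/3}\right).
\end{equation}
\end{enumerate}
The implied constants depend only on $f$.
\end{mainthm}

\noindent No assumption is made on Galois groups or on zeros of $L$-functions. The $L$-th roots of unity show that the term $(\log 2L)/L$ in \eqref{eq:split} is best possible up to the logarithm. The theorem falls short of the full prediction of GRH: in \eqref{eq:split} we save at most the number of points, not the degree of the splitting field, and we save nothing unless $\eta$ is small. It is nevertheless enough for the two dynamical problems above, which are settled for every $f$ in Corollaries~\ref{cor:preimages} and~\ref{cor:periodic}.

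Our auxiliary polynomials are of the kind introduced by Thue \cite{T} and Siegel \cite{Sie}, and we use their Wronskian argument. We substitute $z^p$ for the second variable and use that it is locally constant modulo $p$, as in Stepanov's method \cite{St}. The idea of letting all primes of an exceptional set divide a single determinant was used by Matsusaka \cite{M} and Bachmann \cite{B} for Bernoulli numbers and Fermat quotients. The closest earlier work known to us is that of Jaswal \cite{J}, who bounds the exponent of $p$ in $a^{p-1}-1$ on average over $p$ by an interpolation determinant of this type.

\section{From the canonical height to a determinant}\label{sec:construction}

In this section, we construct the determinant and show that it is nonzero. We first recall the local description of $\hf$, for which we refer to \cite[Section~5.9]{Sil}.

Write $f(z)=F_0(z,1)/F_1(z,1)$ with coprime forms $F_0,F_1\in\Z[X,Y]$ of degree $d$. Let $F^k=(F_0^{(k)},F_1^{(k)})$ be the $k$-th iterate of $F=(F_0,F_1)$, where $F^0=(X,Y)$. Let $\Sigma$ consist of $\infty$ and the primes dividing the resultant of $F_0$ and $F_1$. From now on, all constants may depend on $F$, and on nothing else unless this is indicated.

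For a place $v$ of $\Q$, let $\|\cdot\|_v$ be the maximum norm on $\C_v^2$. We have $\|F(Z)\|_v\asymp\|Z\|_v^d$, with equality if $v\notin\Sigma$. Hence the limit
\[
 G_v(Z)=\lim_{k\to\infty}d^{-k}\log\|F^k(Z)\|_v\qquad(Z\neq0)
\]
exists and satisfies
\begin{equation}\label{eq:green}
 G_v(F(Z))=d\,G_v(Z),\qquad G_v(Z)=\log\|Z\|_v+O(1),
\end{equation}
where the error term is zero for $v\notin\Sigma$. Put $g_v(z)=G_v(z,1)$.

If $w$ is a place of a number field $E$ above $v$, we use $w$ to embed $E$ in $\C_v$. We write $|\cdot|_w$ and $g_w$ for the resulting functions on $E$, and put $n_w=[E_w:\Q_v]/[E:\Q]$. Then $\sum_{w\mid v}n_w=1$, and for $\alpha\in E$,
\begin{equation}\label{eq:heights}
 \hf(\alpha)=\sum_wn_wg_w(\alpha)\geq0,\qquad
 h(\alpha)=\sum_wn_w\log^+|\alpha|_w=\hf(\alpha)+O(1).
\end{equation}

\subsection{A basis adapted to $f$}
The monomials $z^i$ measure the Weil height. To measure $\hf$ instead, we use products of iterates. Bases of this kind also occur in the work of Looper \cite{L}.

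\begin{definition}\label{def:basis}
Let $n\geq1$ and $P=d^n$. For $e=(e_0,\ldots,e_{n-1})\in\{0,\ldots,d-1\}^n$, set
\[
 B_e(z)=\prod_{k=0}^{n-1}F_0^{(k)}(z,1)^{e_k}\,F_1^{(k)}(z,1)^{d-1-e_k}\in\Z[z]\,.
\]
\end{definition}

For a polynomial $B$, we write $B^{[j]}=\frac1{j!}\frac{d^jB}{dz^j}$.

\begin{lemma}\label{lem:basis}
The $B_e$ form a basis of the polynomials of degree less than $P$. Let $\alpha\in\C_v$ and $j\geq0$. If $v\notin\Sigma$, then
\begin{equation}\label{eq:basis-good}
 \log|B_e^{[j]}(\alpha)|_v\leq(P-1)g_v(\alpha)\,.
\end{equation}
If $v\in\Sigma$, then for every $L\geq1$,
\begin{equation}\label{eq:basis-bad}
 \log|B_e^{[j]}(\alpha)|_v\leq(P-1)g_v(\alpha)+O\left(\log P+\frac PL+j\log2L\right).
\end{equation}
\end{lemma}

\begin{proof}
The degree of $B_e$ is at most $(d-1)(1+d+\cdots+d^{n-1})=P-1$. Up to a nonzero factor independent of $e$, the polynomial $B_e$ equals $\prod_kf^k(z)^{e_k}$. For each $k$, the powers $f^k(z)^i$ with $0\leq i<d$ form a basis of $\Q(f^k)$ over $\Q(f^{k+1})$. So these $P$ products form a basis of $\Q(z)$ over $\Q(f^n)$, and in particular they are linearly independent over $\Q$. This proves the first assertion.

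For $v\notin\Sigma$, we have $g_v(\alpha)=\log^+|\alpha|_v$. Since $B_e^{[j]}$ has integer coefficients, we get \eqref{eq:basis-good}.

Now let $v\in\Sigma$. By \eqref{eq:green}, every $z\in\C_v$ satisfies
\begin{equation}\label{eq:B-value}
 \log|B_e(z)|_v\leq(d-1)\sum_{k=0}^{n-1}\log\|F^k(z,1)\|_v\leq(P-1)g_v(z)+O(n)\,.
\end{equation}
We next bound $g_v$ on a small disc around $\alpha$. If $\|Z'-Z\|_v\leq\|Z\|_v$, then homogeneity gives $\|F(Z')-F(Z)\|_v\ll\|Z\|_v^{d-1}\|Z'-Z\|_v$. So there is a constant $c\geq2$ such that, in this situation,
\[
 \frac{\|F(Z')-F(Z)\|_v}{\|F(Z)\|_v}\leq c\,\frac{\|Z'-Z\|_v}{\|Z\|_v}\,.
\]
Let $k\geq0$ be minimal with $d^k\geq L$. Take $Z=(\alpha,1)$ and $Z'=(z,1)$ with $|z-\alpha|_v\leq c^{-k}$. Since $\|Z\|_v\geq1$, we may apply the last inequality $k$ times, and we obtain $\|F^k(Z')\|_v\leq2\|F^k(Z)\|_v$. By \eqref{eq:green},
\[
 g_v(z)=d^{-k}G_v(F^k(Z'))\leq d^{-k}\bigl(G_v(F^k(Z))+O(1)\bigr)=g_v(\alpha)+O(1/L)\,.
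\]
Cauchy's inequality holds over every $\C_v$ and gives
\[
 |B_e^{[j]}(\alpha)|_v\leq c^{jk}\sup_{|z-\alpha|_v\leq c^{-k}}|B_e(z)|_v\,.
\]
Together with \eqref{eq:B-value} and $k\ll\log2L$, this proves \eqref{eq:basis-bad}.
\end{proof}

\subsection{The zero estimate}
We consider polynomials in two variables $z$ and $y$ which vanish to high order in the $z$-direction at the points $(\alpha,\alpha)$.

\begin{lemma}\label{lem:zero}
Let $S\subset\Qbar$ have $L$ elements, and let $D,N,P$ be positive integers with $D\leq\min(L,N)$. Let $A\in\Qbar[z,y]$ be nonzero with $\deg_zA<P$ and $\deg_yA<D$. If $A(z,\alpha)$ is divisible by $(z-\alpha)^N$ for every $\alpha\in S$, then
\[
 (L-D)(N-D)<DP\,.
\]
\end{lemma}

\begin{proof}
Write $A=\sum_{i=1}^sU_i(z)V_i(y)$, where $U_1,\ldots,U_s$ is a basis of the space spanned by the coefficients of $A$ as a polynomial in $y$. Then $1\leq s\leq D$, and $V_1$ is nonzero of degree less than $D$. The Wronskian $W$ of $U_1,\ldots,U_s$ is a nonzero polynomial of degree less than $DP$.

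At least $L-D$ points $\alpha\in S$ satisfy $V_1(\alpha)\neq0$. For such a point, $V_1(\alpha)W$ is the Wronskian of $A(z,\alpha),U_2,\ldots,U_s$. The derivatives of $A(z,\alpha)$ of order less than $s$ are divisible by $(z-\alpha)^{N-D}$, and therefore so is $W$. Counting the zeros of $W$ gives the claim.
\end{proof}

\subsection{The determinant}
Let $S,L,x,M$ be as in the Main Theorem, and put
\[
 D=\lceil14L/M\rceil\,.
\]
Then $14\leq D\leq15L/M$. If $D^2>L$, then $L^2/M^3\gg D^3/L\geq1$, and \eqref{eq:main} follows from Chebyshev's bound $\sum_{p\leq x}\log p\ll x$. We may therefore assume that $D^2\leq L$, which also gives $L\geq2D$.

Let $P$ be the least power of $d$ with $P\geq Dx$, and put
\[
 N=D+\left\lceil\frac{DP}{L-D}\right\rceil.
\]
Since $LD\leq xD\leq P$, we have
\begin{equation}\label{eq:excess}
 0\leq LN-DP\leq L(D+1)+\frac{D^2P}{L-D}\leq4P\,.
\end{equation}
In particular,
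\begin{equation}\label{eq:sizes}
 \frac{DP}L\leq N\leq\frac{2DP}L,\qquad D\leq N,\qquad P\ll Dx\,.
\end{equation}

Let $E=\Q(S)$ and consider the $LN\times DP$ matrix over $E$ with entries
\begin{equation}\label{eq:matrix}
 \alpha^lB_e^{[j]}(\alpha)\,.
\end{equation}
Its rows are indexed by the pairs $(\alpha,j)$ with $\alpha\in S$ and $0\leq j<N$, and its columns by the pairs $(e,l)$ with $0\leq l<D$.

\begin{proposition}\label{prop:rank}
The matrix \eqref{eq:matrix} has rank $DP$.
\end{proposition}

\begin{proof}
A nonzero vector $(a_{e,l})$ in its kernel gives the polynomial $A=\sum a_{e,l}B_e(z)y^l$, which is nonzero by Lemma~\ref{lem:basis}. It satisfies the assumptions of Lemma~\ref{lem:zero}. This contradicts $(L-D)(N-D)\geq DP$.
\end{proof}

We fix a set $\mathcal R$ of $DP$ rows whose determinant $\Delta\in E$ is nonzero. By \eqref{eq:excess}, at most $4P$ rows are left out. Notice that $\Delta$ does not depend on any prime.

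\section{The Frobenius congruence}\label{sec:frobenius}

We now estimate $\Delta$ at every place of $E$ and apply the product formula. Put
\[
 \lambda_w(\alpha)=(P-1)g_w(\alpha)+(D-1)\log^+|\alpha|_w,\qquad
 \Lambda_w=\sum_{(\alpha,j)\in\mathcal R}\lambda_w(\alpha)\,.
\]

\subsection{The general bounds}
We first record the estimates which do not use any splitting.

\begin{lemma}\label{lem:general}
If $w$ does not lie above $\Sigma$, then $\log|\Delta|_w\leq\Lambda_w$. If $w$ lies above $\Sigma$, then
\[
 \log|\Delta|_w\leq\Lambda_w+O(DPN\log2L)\,.
\]
Moreover,
\begin{equation}\label{eq:Lambda-sum}
 \sum_wn_w\Lambda_w\ll DP^2\eta+D^2P\,.
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:basis-good} and the ultrametric inequality. For the second, \eqref{eq:sizes} gives $P/L\leq N$ and
\[
 \log P\leq\log L+P/L\ll N\log2L\,.
\]
So by \eqref{eq:basis-bad}, every entry in the row $(\alpha,j)$ has absolute value at most $\exp(\lambda_w(\alpha)+O(N\log2L))$. The expansion of $\Delta$ has $(DP)!$ terms, and $\log(DP)!\leq2DP\log P$ is absorbed by the error term.

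Finally, each $\alpha$ occurs in at most $N$ rows of $\mathcal R$. By \eqref{eq:heights},
\[
 \sum_wn_w\Lambda_w=\sum_{(\alpha,j)\in\mathcal R}\bigl((P-1)\hf(\alpha)+(D-1)h(\alpha)\bigr)
 \leq(P+D)NL\eta+O(D^2P)\,.
\]
Since $D\leq P$ and $NL\leq2DP$, this gives \eqref{eq:Lambda-sum}.
\end{proof}

\subsection{Primes with many roots}
The points $(\alpha,\alpha)$ with $\alpha\in\Z_p$ reduce to points of the curve $y=z^p$, and this curve is tangent to the $z$-direction to order $p$. This forces relations among the corresponding rows.

\begin{proposition}\label{prop:frobenius}
Let $p\notin\Sigma$ be a prime with $N\leq p\leq x$ and $r_S(p)\geq M$. Then every place $w\mid p$ of $E$ satisfies
\begin{equation}\label{eq:gain}
 \log|\Delta|_w\leq\Lambda_w-P\log p+\frac{2P}M\sum_{\alpha\in S}\log^+|\alpha|_w\,.
\end{equation}
\end{proposition}

\begin{proof}
Embed $E$ in $\C_p$ by means of $w$. At least $M$ points of $S$ lie in $\Q_p$.

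Suppose first that at least $M/2$ of them lie outside $\Z_p$. Each of these has $\log^+|\alpha|_w\geq\log p$, so the last term in \eqref{eq:gain} is at least $P\log p$. The claim then follows from Lemma~\ref{lem:general}.

Now suppose that at least $M/2$ points of $S$ lie in $\Z_p$. Let $\mathcal R'$ be the set of rows $(\alpha,j)\in\mathcal R$ with $\alpha\in\Z_p$. By \eqref{eq:excess}, \eqref{eq:sizes}, and the choice of $D$,
\[
 \#\mathcal R'\geq\frac M2N-4P\geq\frac{MD}{2L}P-4P\geq3P\,.
\]
These rows have entries in $\Z_p$. For $\alpha\in\Z_p$, Fermat's theorem gives
\[
 z^p\equiv\alpha+(z-\alpha)^p\pmod{p\,\Z_p[z]}.
\]
Therefore $z^{pl}B_e(z)$ and $\alpha^lB_e(z)$ are congruent modulo the ideal generated by $p$ and $(z-\alpha)^p$. As $j<N\leq p$, we obtain
\[
 \alpha^lB_e^{[j]}(\alpha)\equiv\bigl(z^{pl}B_e\bigr)^{[j]}(\alpha)\pmod p.
\]
All the polynomials $z^{pl}B_e$ have degree less than $P+(D-1)p\leq2P$. So modulo $p$, the matrix formed by the rows in $\mathcal R'$ factors through a space of dimension $2P$, and its rank is at most $2P$.

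It follows that a row operation on $\mathcal R'$, invertible over $\Z_p$, makes at least $P$ of these rows divisible by $p$. This does not change $|\Delta|_w$. We have $\lambda_w(\alpha)=0$ for the rows in $\mathcal R'$, and by \eqref{eq:basis-good} the entries of every other row have absolute value at most $\exp\lambda_w(\alpha)$. This shows $\log|\Delta|_w\leq\Lambda_w-P\log p$.
\end{proof}

\subsection{The two inequalities}
Let $\mathcal P$ be the set of primes to which Proposition~\ref{prop:frobenius} applies. Since $\Delta\neq0$, we have $\sum_wn_w\log|\Delta|_w=0$. We use \eqref{eq:gain} at the places above $\mathcal P$ and Lemma~\ref{lem:general} at all others. By \eqref{eq:heights}, the last terms in \eqref{eq:gain} contribute at most
\[
 \frac{2P}M\sum_{\alpha\in S}h(\alpha)\ll DP(\eta+1)\,.
\]
This gives
\[
 P\sum_{p\in\mathcal P}\log p\ll DP^2\eta+D^2P+DPN\log2L\,.
\]
The primes $p<N$ and the primes in $\Sigma$ contribute $O(N)$ to the left-hand side of \eqref{eq:main}. Using \eqref{eq:sizes}, we conclude that
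\[
 \sum_{\substack{p\leq x\\r_S(p)\geq M}}\log p
 \ll DP\eta+DN\log2L
 \ll x\left(D^2\eta+\frac{D^3\log2L}L\right).
\]
Since $D\leq15L/M$, this is \eqref{eq:main}, and the case $M=L$ gives \eqref{eq:split}. This proves part~(i) of the Main Theorem.

For part~(ii), put $\xi=(\log2L)/L$. We integrate \eqref{eq:main} over $M=uL$ and use Chebyshev's bound where it is better. This gives
\[
 \sum_{p\leq x}r_S(p)\log p
 \ll xL\int_0^1\min\left(1,\frac\eta{u^2}+\frac\xi{u^3}\right)du
 \leq xL\left(2\eta^{1/2}+\frac32\xi^{1/3}\right),
\]
which is \eqref{eq:mean}.

\begin{remark}
Let $f(z)=z^2$, and let $S$ consist of the roots of unity of order at most $Q$. Then $\eta=0$ and $L\asymp Q^2$, and $S$ has $Q$ Galois orbits. So the left-hand side of \eqref{eq:mean} is asymptotic to $Qx$ as $x\to\infty$. The exponent $2/3$ therefore cannot be lowered below $1/2$. We do not know whether $1/2$ is admissible.
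\end{remark}

\section{Small Weil height}\label{sec:weil}

In this section, we take $f(z)=z^2$, so that all constants are absolute. A single element of small height already limits the splitting in a field of any degree.

\begin{corollary}\label{cor:field}
Let $K$ be a number field containing an element $\alpha$ of height $\epsilon=h(\alpha)$ with $0<\epsilon\leq1/3$. Then, for $x\geq1/\epsilon$,
\[
 \theta(x;K)\ll x\sqrt{\epsilon\log(1/\epsilon)}\,.
\]
\end{corollary}

\begin{proof}
Put $L=\bigl\lceil\sqrt{\epsilon^{-1}\log(1/\epsilon)}\,\bigr\rceil$, so that $L\leq1/\epsilon\leq x$. The powers $\alpha,\ldots,\alpha^L$ are distinct and have height at most $L\epsilon$. Now apply \eqref{eq:split}.
\end{proof}

\begin{corollary}\label{cor:polynomial}
Let $\Phi\in\Z[z]$ be squarefree of degree $L\geq1$ with logarithmic Mahler measure $m(\Phi)$, and let $r_\Phi(p)$ be the number of its roots in $\Q_p$. Then, for $x\geq L$,
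\[
 \frac1x\sum_{p\leq x}r_\Phi(p)\log p\ll\sqrt{L\,m(\Phi)}+L^{2/3}(\log2L)^{1/3}\,.
\]
If the coefficients of $\Phi$ lie in $\{-1,0,1\}$, the first term may be omitted, and the splitting field $K$ of $\Phi$ satisfies $\theta(x;K)\ll x(\log2L)/L$.
\end{corollary}

\begin{proof}
The heights of the roots of $\Phi$ add up to at most $m(\Phi)$, so $\eta\leq m(\Phi)/L$, and the first claim follows from \eqref{eq:mean}. For coefficients in $\{-1,0,1\}$, we have $m(\Phi)\leq\log(L+1)$, and we use \eqref{eq:mean} and \eqref{eq:split}.
\end{proof}

\section{Preimages and periodic points}\label{sec:dynamics}

We return to an arbitrary $f\in\Q(z)$ of degree $d\geq2$. In this section, all primes lie outside $\Sigma$, so that $f$ reduces to a map of degree $d$ over $\F_p$.

Fix $t\in\PP^1(\Q)$. Let $\nu(p)$ be the largest $n\geq0$ for which $f^n(z)=t$ has $d^n$ distinct solutions in $\PP^1(\F_p)$. If this holds for some $n$, it also holds for all smaller ones, since every point has at most $d$ preimages. Let $K_n$ be the field generated by $f^{-n}(t)$, and put
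\[
 \delta_n=\begin{cases}1/[K_n:\Q],&\#f^{-n}(t)=d^n,\\0,&\text{otherwise}.\end{cases}
\]

\begin{corollary}\label{cor:preimages}
For all $n\geq1$ and $x\geq2$,
\begin{equation}\label{eq:preimages}
 \sum_{\substack{p\leq x\\\nu(p)\geq n}}\log p\ll\frac{n+\hf(t)}{d^n}\,x\,.
\end{equation}
For every $0\leq s<1$,
\begin{equation}\label{eq:moment}
 \lim_{x\to\infty}\frac1x\sum_{p\leq x}d^{s\nu(p)}\log p
 =1+\sum_{n\geq1}\bigl(d^{sn}-d^{s(n-1)}\bigr)\delta_n<\infty\,.
\end{equation}
\end{corollary}

\begin{proof}
Write $\theta_n(x)$ for the sum in \eqref{eq:preimages}. We may assume that some $p\leq x$ has $\nu(p)\geq n$. Then $d^n\leq p+1\leq x+1$. By Hensel's lemma, $f^{-n}(t)$ has $d^n$ points, and every prime with $\nu(p)\geq n$ splits completely in $K_n$. Let $S$ consist of $L=d^n-1$ of these points, all different from $\infty$. Each of them has canonical height $\hf(t)/d^n$, and $L\leq x$. So \eqref{eq:split} gives \eqref{eq:preimages}.

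For fixed $n$, Chebotarev's theorem gives $\theta_n(x)/x\to\delta_n$, since distinct points remain distinct modulo all but finitely many primes. We also have
\[
 \sum_{p\leq x}d^{s\nu(p)}\log p=\sum_{p\leq x}\log p+\sum_{n\geq1}\bigl(d^{sn}-d^{s(n-1)}\bigr)\theta_n(x)\,.
\]
By \eqref{eq:preimages} and $s<1$, dominated convergence applies after dividing by $x$. This proves \eqref{eq:moment}.
\end{proof}

\begin{remark}
The range $s<1$ cannot be extended in general. For $f(z)=z^2$ and $t=1$, the number $2^{\nu(p)}$ is the largest power of two dividing $p-1$. Here $\delta_n=2^{1-n}$, and the series in \eqref{eq:moment} diverges at $s=1$.
\end{remark}

Finally, call a prime $p$ \emph{$n$-full} if $f^n$ has $d^n+1$ distinct fixed points in $\PP^1(\F_p)$. Up to finitely many primes, this means that $f^n$ has $d^n+1$ distinct fixed points in $\PP^1(\Qbar)$ and that $p$ splits completely in the field they generate. By Chebotarev's theorem, the primes which are not $n$-full for any $1\leq n\leq k$ have a density $\rho_k$.

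\begin{corollary}\label{cor:periodic}
The primes which are not $n$-full for any $n\geq1$ have natural density $\rho=\lim_{k\to\infty}\rho_k$, and $0\leq\rho_k-\rho\ll kd^{-k}$ for $k\geq1$.
\end{corollary}

\begin{proof}
Suppose that some $p\leq x$ is $n$-full. Then $d^n\leq x$. By Hensel's lemma, $f^n$ has $d^n+1$ fixed points in $\PP^1(\Qbar)$, and every $n$-full prime splits completely in the field they generate. Let $S$ consist of $d^n$ of these points, all different from $\infty$. They have canonical height zero, so \eqref{eq:split} gives
\[
 \sum_{\substack{p\leq x\\p\text{ is $n$-full}}}\log p\ll\frac n{d^n}\,x\,.
\]
This bound also holds if there is no such prime. Summing over $n>k$, we see that the primes which are $n$-full for some $n>k$ have upper density $O(kd^{-k})$. The lower and upper densities of the set in the statement therefore lie between $\rho_k-O(kd^{-k})$ and $\rho_k$. Letting $k$ tend to infinity proves both claims.
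\end{proof}

\end{document}
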